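\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\ac}[2]{\langle #1,#2\rangle}
\newcommand{\lk}{\operatorname{lk}}

\title{An Eberhard-like theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Eberhard's theorem, the numbers of $k$-gonal faces of a simple 3-polytope can be prescribed for all $k\ne6$, subject only to Euler's relation. We prove theorems of this kind for the 2-faces of simple convex polytopes of every dimension $d\ge4$. If $b\ge453$ is odd, then for every finite sequence $(p_k)$, $k\neq4,b$, of non-negative integers some simple $d$-polytope has exactly $p_k$ two-dimensional faces of size $k$. If $p_b$ is prescribed as well and is large enough, so that only the number of quadrilaterals is left open, then a single congruence modulo 1, 2, 4 or 8 is necessary and sufficient. For $d\ge5$ we determine which sets of sizes greater than 3 can play the role of $\{4,b\}$, apart from a finite list of sets that does not depend on $d$.
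\end{abstract}

\section{Introduction}

Let $P$ be a simple convex $d$-polytope, and write $p_k$ for the number of its $k$-gonal 2-faces. When $d=3$, Euler's formula gives
\begin{equation}\label{euler}
\sum_{k\ge3}(6-k)p_k=12 .
\end{equation}
Which sequences $(p_k)$ actually occur? The classical answer leaves one term of the sequence open.

\begin{theorem}[Eberhard \cite{Eb}]
If non-negative integers $p_k$, $3\le k\le r$, $k\ne6$, satisfy \eqref{euler}, then some simple $3$-polytope has exactly $p_k$ faces of size $k$ for these $k$, and only hexagons besides.
\end{theorem}

A modern proof is in Gr\"unbaum's book \cite{Gru}. The theorem has since been made quantitative \cite{Fi}, carried over to orientable surfaces \cite{JJ}, and proved for flag polytopes \cite{Er}. DeVos, Georgakopoulos, Mohar and \v{S}\'amal \cite{DGMS} showed that pentagons and heptagons can take the place of the hexagons. They asked which other combinations of polygons can be added to a given sequence to make it realizable. Manecke \cite{Ma} gave an answer for two kinds of polygons; in particular, quadrilaterals and $b$-gons, $b\ge 7$, always suffice if and only if $b$ is odd.

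All of this concerns surfaces. In higher dimensions the total numbers of faces of simple polytopes are described by the $g$-theorem \cite{BL,St}, but much less is known about the numbers $p_k$. Nikulin \cite{Ni} proved that the average size of a 2-face is less than $4+4/(d-2)$ for even $d$ and less than $4+4/(d-1)$ for odd $d$. Thus for $d\ge5$ there is always a triangle or a quadrilateral; Kalai \cite{Ka} extended this consequence to all polytopes. Brady, McCammond and Meier \cite{BMM}, building on Cooper and Thurston \cite{CT}, triangulated every closed orientable 3-manifold with edge degrees 4, 5 and 6, which is dual to using 2-faces of these sizes. Deza and Shtogrin \cite{DS} turned any simple 3-polytope into a simple 3-sphere with five times as many $k$-gons for each $k\ne5$, and remarked that its convexity seems hard to decide. We know of no earlier theorem that prescribes the numbers $p_k$ exactly for convex polytopes of dimension greater than three.

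In this paper we prove such theorems for all $d\ge4$. Call a set $K\subseteq\{3,4,\dots\}$ \emph{filling} in dimension $d$ if, for every finitely supported sequence $(p_k)_{k\notin K}$ of non-negative integers, some simple convex $d$-polytope has exactly $p_k$ two-dimensional faces of size $k$ for every $k\notin K$. No relation like \eqref{euler} is assumed.

\begin{theorem}\label{fill}
Let $d\ge4$. The set $\{4,b\}$ is filling in dimension $d$ for every odd $b\ge453$. So is every set that contains $4$, an odd number greater than $4$, and a number that is at least $1816$.
\end{theorem}

The two constants have not been optimized; what matters is that they do not depend on $d$. Together with some simple obstructions, the theorem answers the higher-dimensional form of the question of \cite{DGMS} about which polygons may be added, up to finitely many cases.

\begin{corollary}\label{class}
No one-element set is filling in any dimension $d\ge4$. If $d\ge5$, then
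\begin{enumerate}[\rm(i)]
\item a pair $\{a,b\}$ with $a<b$ and $b\ge453$ is filling if and only if $a=4$ and $b$ is odd;
\item a set that avoids $3$ and has an element at least $1816$ is filling if and only if it contains $4$ and an odd number.
\end{enumerate}
\end{corollary}

Eberhard's theorem leaves only one term open. Nikulin's bound suggests that in higher dimensions this term should be $p_4$. Our second theorem confirms this when a large odd polygon is plentiful, and identifies what remains of \eqref{euler}. Put
\[
g_d=\gcd(d/2,\,4)\ \text{ for even } d,\qquad g_d=\gcd(d-1,\,8)\ \text{ for odd } d .
\]

\begin{theorem}\label{exact}
Let $d\ge4$, let $b\ge453$ be odd, and let $r\ge b$. There is a constant $N$ with the following property. Let $(p_k)$, $3\le k\le r$, $k\ne4$, be non-negative integers with $p_b\ge N(1+p_3+p_5)$. Then there is a simple convex $d$-polytope with exactly $p_k$ two-dimensional faces of size $k$ for these $k$, and only quadrilaterals besides, if and only if
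\begin{equation}\label{cong}
\sum_k (k-4)\,p_k\equiv0 \pmod{g_d}.
\end{equation}
\end{theorem}

In particular, let $p$ and $q$ be finite sequences with $q_3=q_5=0$ and $q_b>0$ for some odd $b\ge453$. Then, for all large $t$, the sequence $p+tq$ can be completed by quadrilaterals exactly when it satisfies \eqref{cong}. For $d\equiv2\pmod4$ this is no condition at all.

As in \cite{DGMS}, we build one piece for each prescribed face and then combine the pieces. The new difficulty is that the natural operations change many 2-faces at once: a product with a cube, for instance, turns one $k$-gon into $2^{d-2}$ of them. Most of the work goes into changing one of $2^{d-2}$ parallel faces independently of the rest, using only the permitted polygons. Section~\ref{other} shows that $\{4,5,6\}$ also suffices when no triangles are prescribed.

\section{Definitions}\label{defs}

We work with the duals of simple polytopes. Put $n=d-2$; for the sake of an induction we allow every $n\ge1$. Let $\Delta$ be the boundary complex of a simplicial $d$-polytope. A \emph{hinge} of $\Delta$ is a face with $n$ vertices, and its \emph{valence} is the number of facets containing it. Hinges of valence $k$ correspond to the $k$-gonal 2-faces of the dual polytope. A hinge of valence 4 is \emph{free}. To \emph{raise} a hinge by $t$ is to increase its valence by $t$.

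Our only operation is the stellar subdivision of a face. It is dual to cutting off a face, and so it produces the boundary complex of a convex polytope again \cite{ES}. With one exception we subdivide only edges, as in the theory of 2-truncated cubes \cite{BV}. Subdividing an edge $e$ has the following effect.
\begin{equation}\label{edge}
\begin{minipage}[c]{0.86\textwidth}
Every facet of $\lk(e)$ is a hinge and is raised by one. Every hinge containing $e$ is replaced by two hinges of the same valence. All other new hinges are free, and all other old hinges keep their valence.
\end{minipage}
\end{equation}

Let $\Diamond$ be the join of $n+1$ pairs of vertices $\{i^+,i^-\}$, $0\le i\le n$, that is, the boundary of a cross-polytope. The pairs are called \emph{directions}. A vertex $x$ is \emph{octahedral} if its link is isomorphic to $\Diamond$. The \emph{hinges of $x$} are the hinges in its link. Each of them omits one direction $i$ and contains one vertex from every other direction; we call it an \emph{$i$-hinge} of $x$. The $0$-hinges are thus indexed by sign vectors $w=(w_1,\dots,w_n)\in\{+,-\}^n$.

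To \emph{pitch} $i^+$ at $x$ is to subdivide the edge $xi^+$. (The move and its name come from tent pitching in mesh generation \cite{US}.) The vertex $x$ stays octahedral, and the new vertex takes over the name $i^+$. By \eqref{edge}, every $i$-hinge of $x$ is raised by one, no other old hinge is raised, and all new hinges are free. The hinges of $x$ that contained the old vertex $i^+$ leave the link of $x$ and are replaced there by new ones; we say that they are \emph{retired}. Pitching $i^-$ is defined in the same way.

A \emph{run} of length $\ell$ pitches the same name $\ell$ times. Let $y_0$ be the vertex that had this name before the run, and let $y_1,\dots,y_\ell$ be the new vertices in order. For $1\le s<\ell$ the vertex $y_s$ is octahedral and not adjacent to $x$. Its direction $i$ is $\{y_{s-1},y_{s+1}\}$, and its other directions are those that $x$ had during the run. Later subdivisions inside the star of $x$ do not alter the star of $y_s$. A \emph{block} of length $\ell\ge2$ in direction $i$ is a run of length $\ell-1$ on $i^+$ followed by one pitch of $i^-$. It raises the $i$-hinges of $x$ by $\ell$ and retires all other hinges of $x$.

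From now until the end of Section~\ref{main} we fix $K=\{4,b,c\}$, where either
\begin{equation}\label{cases}
b=c\ge453\text{ is odd},\quad\text{or}\quad b\ge1816\text{ is even and }5\le c\le451\text{ is odd}.
\end{equation}
We put $m=b-4$.

Our basic building block is the following. A \emph{pump} is a sequence of edge subdivisions of the ball $x*\Diamond$, none of them on an edge of $\Diamond$, after which every hinge not contained in $\Diamond$ has valence in $K$. A pump can be applied at any octahedral vertex, with any numbering of the directions and any choice of signs. It raises the hinges of that vertex by amounts that depend only on the pump. Pumps can be applied simultaneously at non-adjacent vertices, and on common hinges these amounts add up.

A function $f\colon\{+,-\}^n\to\mathbb Z$ is \emph{feasible} if some pump raises each $0$-hinge $w$ by $f(w)$ and raises no other hinge of $x$. For $n=0$ we declare the non-negative constants feasible.

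\begin{lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item Non-negative constants are feasible. If $f$ is feasible, so is $f+t$ for every constant $t\ge0$.
\item If $f$ and $g$ are feasible, so is $f+g+2$.
\item A feasible function stays feasible when a variable is added on which it does not depend.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), make a run of length $t$ on $0^+$, and then apply the pump for $f$, if there is one, at $x$. For (ii), make a run of length two on $0^+$ and apply the two pumps at $x$ and $y_1$; these vertices have the same $0$-hinges.

For (iii), let $B$ be the subdivided ball. The same subdivisions turn $x*\Diamond*\{v,v'\}$ into $B*\{v,v'\}$. A hinge of this join is either a hinge of $B$ together with $v$ or $v'$, which has the same valence as in $B$, or a face of codimension one in $B$. The latter is free if it is interior to $B$, and has not been raised otherwise.
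\end{proof}

We also need pumps that raise the $1$-hinges. Let $f,g$ be functions of $(w_2,\dots,w_n)$ and let $h$ be an integer. We call $(f,g;h)$ \emph{feasible} if some pump raises the $0$-hinges with $w_1=+$ by $f$, those with $w_1=-$ by $g$, every $1$-hinge by $h$, and no other hinge of $x$. For $h=0$ this is the previous notion.

\begin{lemma}\label{rules}
Suppose that $(f,g;h)$ is feasible.
\begin{enumerate}[\rm(i)]
\item If $(m-g,g';h')$ is feasible, so is $(f,g';h+h'+2)$.
\item If $k\in K$ and $h\le k-4$, then $(f+4,g+4;k-4-h)$ is feasible.
\item If $g=m$, then $(f,0;h+t)$ is feasible for every $t\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Make a run of length two on $1^-$. Direction $1$ of $x$ is now $\{1^+,y_2\}$, and direction $1$ of $y_1$ is $\{y_2,y_0\}$. Apply the first pump at $x$ and the second at $y_1$, with the signs in this order. The $0$-hinges containing $y_2$ were free and are raised by $g+(m-g)$, so they get valence $b$.

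(ii) Make a run of length two on $0^+$, with vertices $y_0,y_1,y_2$, and one on $0^-$, with vertices $y'_0,y'_1,y'_2$. This raises the $0$-hinges by 4. At each of $y_1$ and $y_1'$ pitch $1^+$ exactly $k-4-h$ times. This raises by $k-4-h$ the original $1$-hinges of $x$, which contain $y_0$ or $y_0'$, and the present ones, which contain $y_2$ or $y_2'$. Now apply the given pump at $x$. It brings the latter hinges to valence $k$.

(iii) Make a run of length $t$ on $1^-$ and apply the given pump at $x$. The $0$-hinges that it raises by $m$ are new and free.
\end{proof}

We refer to (i) as joining two pumps \emph{in series}, and to (ii) as \emph{shielding} with $k$.

Write $\ac\gamma\sigma$ for the function with value $\sigma$ at $(+,\dots,+)$ and value $\gamma$ elsewhere, and call such functions \emph{almost constant}. The next lemma separates one hinge from the others.

\begin{lemma}\label{single}
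\begin{enumerate}[\rm(i)]
\item If $\ac{k-4}{\sigma}$ is feasible for some $k\in K$, so is $\ac2{\sigma+2}$.
\item Let $\ell\ge3$, and suppose that $\ac m{\sigma_j}$ is feasible as a function of $j$ variables for $1\le j\le n$. Then there is a pump that does not raise the $0$-hinge $(+,\dots,+)$, raises a $0$-hinge by $\sigma_j$ if its first minus sign is $w_j$, raises every $1$-hinge by $\ell$, and raises every other hinge of $x$ by $0$ or $m$.
\item If $\ac m\sigma$ is feasible as a function of $j$ variables for $1\le j\le n$, then $\ac{\sigma+2}2$ is feasible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Make a block of length two in direction $0$, and then a run of length $m$ on each of $1^-,\dots,n^-$. For $j\ge1$ the $j$-hinges raised by these runs are new, and each is raised once by $m$. All $0$-hinges except $(+,\dots,+)$ have now been replaced by free ones. Finish by applying the given pump at $x$.

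(ii) Make a run of length $\ell$ on $1^-$, and then runs of length $m$ on $2^-,\dots,n^-$ in this order. These raise the original $1$-hinges by $\ell$, and any other hinge by $0$ or $m$. They raise no hinge that omits direction $0$. Let $y^j_0,y^j_1,\dots$ be the vertices of the run on $j^-$. The vertices $y^1_1,\dots,y^n_1$ are octahedral and pairwise non-adjacent. Every $0$-hinge of $y^j_1$ contains $y_0^j$ or $y_2^j$. Since the run has length at least three, neither of these lies in the link of $y^i_1$ for $i>j$. Hence no two of the vertices $y_1^j$ have a common $0$-hinge.

Among the $0$-hinges of $y_1^j$, the original hinges of $x$ are those containing $1^+,\dots,(j-1)^+$ and $y_0^j$. They are exactly the ones whose first minus sign is $w_j$. The remaining $0$-hinges of $y_1^j$ are new and free. By Lemma~\ref{basic}(iii), a pump at $y_1^j$ raises the former by $\sigma_j$ and the latter by $m$. Apply these pumps for all $j$.

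(iii) Make a block of length two in direction $0$, and then use (ii) with $\ell=m$ and all $\sigma_j=\sigma$. After the block, the hinges of $x$ in the directions $1,\dots,n$ are new and free, so they end with valence $4$ or $b$.
\end{proof}

\section{Proof of Theorems \ref{fill} and \ref{exact}}\label{main}

The heart of the proof is that one hinge can be raised independently of those parallel to it.

\begin{proposition}\label{pump}
For every $n$, the function $\ac m\sigma$ is feasible for all $\sigma\ge2$, and $\ac\gamma\sigma$ is feasible for all $\gamma,\sigma\ge8$.
\end{proposition}
\begin{proof}
We use induction on $n$; for $n=0$ there is nothing to prove. The letters $g,s,t,\lambda$ denote almost constant functions of $(w_2,\dots,w_n)$, and inequalities and congruences are meant pointwise. By induction and Lemma~\ref{basic}, $(g,g;0)$ is feasible whenever $g\ge8$. We call the corresponding pumps \emph{basic}.

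A basic pump treats the two sides $w_1=+$ and $w_1=-$ alike. The plan is to build a pump that treats them oppositely, and to combine the two kinds. This leaves a parity restriction, which we remove with Lemma~\ref{single}.

\medskip\noindent\emph{Step 1. There is an even integer $e$ with $|e|\le32$ such that $(g,m+e-g;0)$ is feasible whenever $36\le g\le m-36$.}

Put $\ell=(c-3)/2$. Join $\ell$ basic pumps in series, with functions alternately $\lambda-4$ and $m-\lambda+4$. The third entry of the result is $2\ell-2=c-5$. Shielding with $c$ gives a pump for $(\lambda,\lambda;1)$ if $\ell$ is odd, and for $(\lambda,m-\lambda+8;1)$ if $\ell$ is even. Call it a \emph{composite} pump.

Now join $u$ composite pumps and $v$ basic pumps in series, where $3u+2v=m+2$. The third entry of the result is $u+2(u+v-1)=m$. Two values of $u$ in $\{0,1,2,3\}$ are possible. They differ by two, so the corresponding total numbers $u\ell+v$ of basic pumps differ by the odd number $2\ell-3$. Choose $u$ so that this total is even.

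Let the first entry of the first pump be $g-4$. This determines all the others. Along the chain, the functions of the basic pumps differ by constants alternately from $g$ and from $m-g$. Passing a composite pump shifts the constant by $0$ or $\pm8$, and inside a composite pump there is a further shift by $\pm 4$. So the constants are at most $28$ in absolute value, and all these functions are at least $8$, as required. The number of basic pumps is even, so the chain is a pump for $(g-4,\,m-g+4+e';\,m)$, where $e'\in\{0,\pm8,\pm16,\pm24\}$ does not depend on $g$. Shielding with $b$ gives the claim with $e=e'+8$.

\medskip\noindent\emph{Step 2. If $8\le g\le m-104$ and $g\equiv m\pmod2$, then $(g+4,4;0)$ is feasible.}

Put $s=(m-g-e-4)/2$ and $t=(m-g+e)/2$. These functions take integer values, with $s\ge8$ and $36\le t\le m-36$. Adding $(s,s;0)$ and $(t,m+e-t;0)$ by Lemma~\ref{basic}(ii), we find that $(m-g,m;0)$ is feasible. Joining the basic pump for $g$ to this in series gives $(g,m;2)$. Lemma~\ref{rules}(iii) turns it into $(g,0;m)$, and shielding with $b$ gives $(g+4,4;0)$.

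\medskip
Let $A$ be the set of integers $\sigma\ge2$ for which $\ac m\sigma$ is feasible as a function of $n$ variables.

\medskip\noindent\emph{Step 3. The set $A$ contains every $\sigma\equiv m\pmod2$ with $112\le\sigma\le m$.}

Use Step 2 with $g=\ac{m-104}{\sigma-104}$. Use it again with the constant $m-104$ and with the two sides exchanged, which gives $(4,m-100;0)$. By Lemma~\ref{basic}(ii) their sum plus 2, which is $(g+10,m-94;0)$, is feasible. Adding 94 gives $\ac m\sigma$.

\medskip\noindent\emph{Step 4. The set $A$ contains every $\sigma\ge2$.}

Let $\sigma,\sigma'\in A$. By Lemma~\ref{single} and the induction hypothesis, $\ac2{\sigma+2}$ and $\ac{\sigma+2}2$ are feasible. By Lemma~\ref{basic}(ii), so is
\begin{equation}\label{pair}
\ac{\sigma+6}{\sigma'+6}.
\end{equation}
Adding suitable constants to these three functions, we obtain
\begin{enumerate}[(a)]
\item $m+\sigma\in A$;
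\item $m-\sigma\in A$ if $\sigma\le m-2$;
\item $m-\sigma+\sigma'\in A$ if $\sigma\le m-6$.
\end{enumerate}
Put $a=112$ in the first case of \eqref{cases} and $a=453$ in the second. In both cases $m\ge4a$. We claim that $A$ contains every integer in $[a,m-a]$. If $m$ is odd, this follows from Step 3 and (b).

If $m$ is even, Step 3 provides the even integers. For the odd ones, apply Lemma~\ref{single}(i) to the constant $c-4$ to see that $\ac2{c-2}$ is feasible. Adding $\ac{\sigma+2}2$ gives $\ac{\sigma+6}{c+2}$. Hence $m-\sigma+c-4\in A$ for all even $\sigma$ in $[112,m-6]$. These values include all odd integers in $[c+2,m-111]$, which proves the claim.

By (c), the set $A$ now contains all integers in $[2a,2m-2a]$. By (b), it contains those in $[2,m-2a]$. Thus it contains $2,\dots,m+1$, and by (a) it contains all larger integers too. This proves the first assertion of the proposition, and the second follows from \eqref{pair}.
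\end{proof}

From now on $d\ge4$, so that $n\ge2$. Call an octahedral vertex \emph{ready} if all its hinges are free, except possibly those of one direction. An \emph{increment} is a vector $(v_k)_{k\ne4}$ for which there is a sequence of subdivisions that can be carried out at any ready vertex, adds $v_k$ to the number of hinges of valence $k$ for each $k\ne4$, and leaves a ready vertex. The cross-polytope has only free hinges, and its vertices are ready. Therefore every sum of increments is the sequence $(p_k)_{k\ne4}$ of a simple convex $d$-polytope. We denote the unit vectors by $\mathbf e_k$.

A block of length $k-4$ in a direction whose hinges are free shows that
\begin{equation}\label{bulk}
2^n\mathbf e_k\text{ is an increment for every }k\ge6 .
\end{equation}
Take $k=b$ here and consider the vertex $y_2$ of the run. Its hinges in all directions other than that of the block contain $y_1$ or $y_3$. They are therefore free, and they are not hinges of $x$. So $y_2$ is ready, and we may work inside its star and raise its free hinges while $x$ stays ready. We call $y_2$ a \emph{spare} vertex.

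\begin{lemma}\label{one}
For every $k\ge3$ with $k\notin K$ there is an increment that differs from $\mathbf e_k$ only in the coordinates $b$ and $c$.
\end{lemma}
\begin{proof}
Create a spare vertex $y$, and number its directions so that the $0$-hinges and $1$-hinges are free. If $k\ge6$, apply at $y$ the pump for $\ac m{k-4}$ from Proposition~\ref{pump}.

Let $k\in\{3,5\}$. The star of $y$ is $D*\Diamond'$, where $D$ is the cone with apex $y$ over the 4-cycle formed by directions $0$ and $1$, and $\Diamond'$ is the join of the other directions. Put $u=0^+$ and $v=1^+$. Subdivide the triangle $yuv$ with a new vertex $t$, and then the edge $yt$ with a new vertex $q$. In the subdivided disc the vertices $t,q,y$ have degrees $3,4,5$, and each of $u,v$ has gained two triangles. Hence for every facet $\varphi$ of $\Diamond'$, the hinges $t\varphi$ and $y\varphi$ have valences 3 and 5, while $u\varphi$ and $v\varphi$ have valence 6. All other hinges in the interior of the star are free, and no other old hinge has been raised.

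The vertex $q$ is octahedral. Let $\{u,v\}$ be its direction $0$ and $\{y,t\}$ its direction $1$. Its $0$-hinges are the $t\varphi$ and $y\varphi$, and its $1$-hinges are the $u\varphi$ and $v\varphi$. Its other hinges contain an interior edge of the disc and are free. Apply Lemma~\ref{single}(ii) at $q$ with $\ell=m-2$, which brings the $1$-hinges to valence $b$. For $k=3$ choose $1^+=t$, $\sigma_1=m-1$ and $\sigma_j=m+1$ for $j\ge2$. For $k=5$ choose $1^+=y$, $\sigma_1=m+1$ and $\sigma_j=m-1$ for $j\ge2$. The required functions are feasible by Proposition~\ref{pump}. One $0$-hinge keeps valence $k$, and all the others get valence $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Each set in the theorem contains a set $\{4,b,c\}$ satisfying \eqref{cases}. For each prescribed $k$ take $p_k$ copies of the increment from Lemma~\ref{one}, and add them all up.
\end{proof}

For Theorem~\ref{exact} we must also control the number of $b$-gons.

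\begin{lemma}\label{gcd}
Suppose that $b=c$. Then the greatest common divisor $G$ of the positive integers $M$ for which $M\mathbf e_b$ is an increment divides $g_d$.
\end{lemma}
\begin{proof}
Put $u_j=j\,2^{d-2j}$. By \eqref{bulk}, $G$ divides $u_1=2^n$, so it is a power of two. We show by induction that $G$ divides $u_j$ for $2\le j\le d/2$.

Say that a vertex $z$ has \emph{level} $i$ if its link is the join of $i$ cycles of length $b$ and $n+1-2i$ pairs. The pairs are again called directions. The hinges of a direction are those that omit this pair and contain a facet of every other factor. Runs and blocks are defined as before. We start with a spare vertex, which has level $0$, and give the number $1$ to its direction that is not free.

Let $z$ have level $i<j-1$, with all directions free except possibly direction~$1$. Write its star as $D*L$, where $D$ is the cone over the 4-cycle formed by directions $0$ and $1$. Make a block of length $m$ in direction $0$, followed by a run of length $m$ on $1^+$. This raises the $0$-hinges of $z$ by $m$ and raises no other old hinge. It replaces $D$ by a disc whose interior vertices have degree 4 or $b$. An interior hinge of the new star contains a vertex, an edge or a triangle of the disc. Its valence is, respectively, the degree of that vertex, 4, or the length of a cycle that is the link of a face of $L$. So it is 4 or $b$.

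The vertex $z'$ now named $0^+$ has degree $b$ in the disc, and so it has level $i+1$. Each hinge of a direction of $z'$ consists of an edge of the disc and a face of codimension one in $L$. If the edge is interior, this hinge is free. Otherwise it is one of the free hinges of $z$ and has not been raised. Thus all directions of $z'$ are free, and we can repeat the step.

On reaching level $j-1$ we have constructed an increment $M\mathbf e_b$. There remain $d-2j+1\ge1$ directions, so we can obtain a second increment by adding a run of length $m$ in one of them. The link of the subdivided edge is the join of $j-1$ cycles of length $b$ and $d-2j$ pairs. By \eqref{edge}, its $b^{j-1}2^{d-2j}$ facets get valence $b$, and each of the $(j-1)b^{j-2}2^{d-2j}$ hinges of valence $b$ that contain the edge acquires $m$ further copies. The two increments therefore differ by
\[
2^{d-2j}b^{j-2}\bigl(b+(j-1)m\bigr)=b^{j-2}(b\,u_j-u_{j-1}).
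\]
This number is divisible by $G$. Since $b$ is odd and $G$ divides $u_{j-1}$, it divides $u_j$.

Finally, for $J=\lfloor d/2\rfloor$ we have $\gcd(u_J,u_{J-1})=2^{d-2J}\gcd(J,4)=g_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We first show that every simple $d$-polytope satisfies \eqref{cong}. Let $f_i$ be the number of its $i$-faces. Every vertex lies in $\binom d2$ two-dimensional faces, so
\[
\sum_k(k-4)p_k=\binom d2f_0-4f_2 .
\]
For even $d$ both terms are divisible by $g_d$. For odd $d$ the equation $df_0=2f_1$ shows that $f_0$ is even, so the first term is divisible by $d-1$ and hence by $g_d$. The second is divisible by $g_d$ unless perhaps $d\equiv1\pmod8$. In that case we use the $h$-vector, which consists of integers with $f_2=\sum_i\binom i2h_i$ and $h_i=h_{d-i}$ (see \cite[Lecture 8]{Zi}). The numbers $\binom i2+\binom{d-i}2=\binom d2-i(d-i)$ are even, so $f_2$ is even, as needed.

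Conversely, let $p$ satisfy \eqref{cong}, and take $K=\{4,b\}$. For each $k\ge6$ other than $b$, use \eqref{bulk} to supply all but fewer than $2^n$ of the $k$-gons. Use Lemma~\ref{one} for the remaining ones, and for the triangles and pentagons. The sum of these increments agrees with $p$ except in coordinate $b$. There it has a value $p'_b\le N_0(1+p_3+p_5)$, where $N_0$ depends only on $d$, $b$ and $r$.

This sum comes from a polytope, so it satisfies \eqref{cong} too. As $b-4$ is odd, $p_b-p'_b$ is divisible by $g_d$, and hence by $G$. The integers $M$ of Lemma~\ref{gcd} are closed under addition, so they include all multiples of $G$ from some $N_1$ on. With $N=N_0+N_1$, the vector $(p_b-p_b')\mathbf e_b$ is an increment, and adding it completes the proof.
\end{proof}

\section{Other sets of polygons}\label{other}

We now turn to the sets that are not filling. Apart from Nikulin's bound, the obstructions all come from three-dimensional faces.

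\begin{proof}[Proof of Corollary \ref{class}]
A 3-polytope has an even number of odd faces. If all elements of $K$ are even, then a single odd 2-face cannot be prescribed, because it would lie in a 3-face. So a filling set contains an odd number. For $d\ge5$ it also contains 3 or 4, by Nikulin's bound applied to the zero sequence. With Theorem~\ref{fill}, this proves (ii).

Next let $K$ be $\{3\}$, or $\{3,b\}$ with $b\ge11$, and prescribe a single quadrilateral. A 3-face containing it is not a tetrahedron, so no two of its triangles are adjacent. Hence each of its $k$-gons borders at most $\lfloor k/2\rfloor$ triangles. Applying \eqref{euler} to this 3-face gives
\[
12\le\sum_{k\ge4}\bigl(6-k+\lfloor k/2\rfloor\bigr)p_k\le4,
\]
a contradiction. This completes the proof of (i).

It remains to exclude $K=\{k\}$ for odd $k\ge5$. For $k\ge7$ the zero sequence fails by \eqref{euler}. For $k=5$ a single hexagon cannot be prescribed, since no simple 3-polytope has twelve pentagons, one hexagon and no other faces \cite[Theorem 13.4.1]{Gru}.
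\end{proof}

The large polygon in Theorem~\ref{fill} gives the pumps room to work. If three consecutive sizes are allowed and no triangles are prescribed, pitching alone is enough.

\begin{proposition}
Let $d\ge4$. For every finite sequence $(p_k)_{k\ge7}$ of non-negative integers there is a simple convex $d$-polytope with exactly $p_k$ two-dimensional faces of size $k$ for each $k\ge7$, all of whose other $2$-faces have size $4$, $5$ or $6$.
\end{proposition}
\begin{proof}
It suffices to find, for each $k\ge7$, an increment that differs from $\mathbf e_k$ only in the coordinates 5 and 6. Take a ready vertex, numbered so that its $1$-hinges are free. Let $R$ denote the word $2^-3^-\cdots n^-0^-$, and pitch according to the word
\[
1^+1^-\;\;R\,1^+1^-\;\;R\,1^+1^-\;\cdots\;R\,1^+(1^-)\;\;0^+\;\;2^+2^- .
\]
Here the number of copies of $R$, and the presence of the letter in parentheses, are chosen so that direction $1$ is pitched $k-4$ times.

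The $1$-hinge with all signs $+$ is not retired until $0^+$ is pitched, so it gets valence $k$. Every other $1$-hinge is retired by each $R$, and so is raised at most twice. The hinges of the other directions are retired by each $1^+1^-$, so the copies of $R$ raise each of them at most once. The letter $0^+$ raises a $0$-hinge at most once more. The $2$-hinges raised by the last two letters are free beforehand, because both $0^-$ and $0^+$ were pitched after the previous $2^-$. These two letters also leave the vertex ready.
\end{proof}

\section{Outlook}

Our classification is not complete. It leaves open finitely many sets of sizes greater than 3 when $d\ge5$, and it covers only some of the sets containing 3. More careful bookkeeping in Proposition~\ref{pump} would lower the constants, but the pumps would have to be redesigned to reach the smallest cases.

\begin{problem}
Is $\{4,b\}$ filling in every dimension $d\ge4$ for every odd $b\ge7$? In particular, do quadrilaterals and heptagons suffice?
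\end{problem}

Dimension four is special, since there a simple polytope need not have any triangles or quadrilaterals. Cutting off faces always creates such polygons, so the following question calls for a different source of convexity.

\begin{problem}
Is $\{5,6\}$, or the pair $\{5,7\}$ of \cite{DGMS}, filling for convex polytopes in dimension four?
\end{problem}

\end{document}
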